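# Dissipation and jump conditions for the quantum piston shock without an eddy viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract** A piston driven into a three-dimensional Bose-Einstein condensate produces a shock that resembles the one in a viscous gas. The existing description postulates an eddy viscosity and fits the speed of sound. Here we derive the dissipation and the jump conditions from the conservative Gross-Pitaevskii equation in a harmonic channel, assuming only the large-scale shape of the line density. We prove that every monotone compression wave loses coarse-grained energy at a positive rate, at any strength of confinement. In the Thomas-Fermi limit, a sharp front driven at piston speed $v$ into line density $n_1$ dissipates a power of at least $\frac{5}{24}mn_1v^3$. Its speed lies between two explicit curves with no adjustable parameter. If the turbulence behind the front is isotropic and retains the dissipated energy, the speed is fixed to within 5% and the compression is less than sixfold.

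---

Compressing a superfluid raises a basic question about how irreversible flow arises from conservative dynamics. In a tight channel, a piston generates an expanding dispersive shock [1], whose two edges have recently been measured [2]. In a wider channel, Mossman *et al.* [3] found a front of fixed width followed by a plateau filled with vortices. Viscous-like fronts also occur in Fermi gases [4] and in spin-orbit-coupled condensates [5].

Ref. [3] modelled its front with the viscous shallow water equations. The viscosity was a hypothesis. The measured speeds were reproduced by lowering the sound speed from the channel value of 1.75 mm s$^{-1}$ to a fitted 1.35 mm s$^{-1}$. Other reduced models account for the transverse swelling of the condensate but assume that its profile follows the density adiabatically [6]. In classical fluids, jump conditions that include turbulent energy are well known [7,8], and they are completed by a model of the turbulence. Coarse-graining also gives a general language for dissipation that survives at zero viscosity [9].

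Here we obtain the dissipation of the piston shock, and bounds on its speed, without a turbulence model. Harmonic confinement makes this possible. The virial identity [10], applied across the channel, constrains the axial pressure of any averaged state, however disordered. We combine this constraint with the work done by the piston. The viscosity hypothesis of Ref. [3] is thereby replaced by a proof of dissipation, and its fit by explicit inequalities.

## Results

### Overview of the Piston Problem

We set $\hbar=m=1$. The transverse trap $W(\mathbf r)$ is harmonic with geometric mean frequency $\omega$, and the channel is uniform along $z$. An impenetrable piston moves at speed $v>0$. The Gross-Pitaevskii (GP) equation is

$$i\psi_t=-\tfrac12\nabla^2\psi+(W-\mu)\psi+g|\psi|^2\psi\quad(z>vt),\qquad \psi|_{z=vt}=0, \tag{1}$$

with $g>0$. Far ahead, $\psi$ tends to the transverse ground state with chemical potential $\mu$ and line density $n_1$. The initial state is otherwise arbitrary, with finite energy relative to this background. Solutions are taken to be smooth and to decay well enough for integration by parts at each finite time.

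Let $E_0(n)$ be the ground-state energy per length at line density $n$. The cold pressure is $P_0=nE_0'-E_0$. We write $P_1=P_0(n_1)$, $c^2=P_0'(n_1)$ and $M=v/c$. In the Thomas-Fermi (TF) limit $\mu/\omega\to\infty$ [11,12],

$$E_0=2An^{3/2},\qquad P_0=An^{3/2},\qquad A=\frac{\omega}{3}\sqrt{\frac g\pi}, \tag{2}$$

and $c$ is the speed $c_{\rm s,1d}$ of Ref. [3]. Statements labelled TF follow from inserting Eq. (2) into relations that are exact at finite $\mu$.

Our one assumption on the dynamics concerns the line density $n(z,t)$, which is the quantity that is imaged. We call a solution a *compression wave* if, as $T\to\infty$, $n(Tz,Tt)$ converges weakly to a bounded, non-increasing function of $\xi=z/t>v$ that equals $n_1$ for large $\xi$. This allows expanding ramps and fronts with precursors. It places no restriction on vortices, solitons or sound. A *sharp front* is the case reported in Ref. [3], in which the limit is a constant $n_2$ for $v<\xi<s$ and $n_1$ for $\xi>s$.

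### Emergence of Dissipation

The limiting density determines a mean velocity $u$ and an axial pressure $P$ through the conservation laws (see Methods). We define the dissipated power $D$ as the mean power of the piston minus the growth rate of the coarse-grained energy $\int[\frac12nu^2+E_0(n)]\,dz$. It is the rate at which energy passes into motion that the averaged fields do not resolve.

**Theorem 1.** *For every compression wave, at any confinement and any piston speed,*

$$D=\int_0^v\big[P-P_0(n)\big]\,du>0, \tag{3}$$

*and the leading edge is faster than $c$. The integral runs through the profile, with $P$ and $1/n$ interpolated linearly in $u$ across jumps. In the TF limit, $D\ge\frac5{108}\,n_1v^3$.*

The last bound contains neither $\hbar$, the interaction strength, nor the trap frequency.

The proof rests on the following substitute for an equation of state. Let $E$ be the mean energy per length in the frame moving with $u$.

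**Lemma 1.** *Every space-time average of the flow, in the limit $T\to\infty$, has energies $k,K,U,V\ge0$ per length such that*

$$P=2k+U,\qquad E\ge k+K+U+V,\qquad V=K+U, \tag{4}$$

$$UV\ge A^2n^3,\qquad K+V+\beta U\ge E_0(\beta n)/\beta\quad\text{for all }\beta>0. \tag{5}$$

Here $k$ is the fluctuating axial kinetic energy, $K$ the transverse kinetic energy, $U$ the interaction energy and $V$ the trap energy. Since $E\ge k+2V$ and $U\le V$, we can eliminate all four:

$$PE\ge2A^2n^3,\qquad 2E-P\ge3An^{3/2}. \tag{6}$$

Turbulence may therefore raise or lower the pressure, but either change costs energy, and the piston supplies a known amount.

### Characterization of the Shock Front

For a sharp front, put $y=v/s$ and

$$\varepsilon=\frac{E_0(n_1)}{n_1}+\frac{v^2}2+\frac{P_1y}{n_1}.$$

**Theorem 2.** *At any confinement, a sharp front has $s>c$ and satisfies*

$$n_2=\frac{n_1}{1-y},\qquad P=P_1+n_1sv,\qquad D=n_1s\Big[\varepsilon-\frac{E_0(n_2)}{n_2}\Big]. \tag{7}$$

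*The inequalities (6) hold with $n=n_2$ and $E=n_2\varepsilon$. In the TF limit they imply $s_{\min}\le s\le s_{\max}$, where $y=v/s_{\min}$ and $y=v/s_{\max}$ are, respectively, the unique roots of*

$$(1-y)^2\Big(1+\frac{3M^2}{2y}\Big)\Big(1+\frac y2+\frac{3M^2}8\Big)=1,\qquad 0<y<1, \tag{8}$$

$$\frac{2y\,[\,1+y-(1-y)^{-1/2}\,]}{1-2y}=M^2,\qquad 0<y<\tfrac12. \tag{9}$$

*In the same limit,*

$$D\ge\tfrac5{24}\,n_1v^3. \tag{10}$$

*As $M\to0$, $s=c+\frac58v+O(v^2/c)$ and $D/(n_1v^3)\to\frac5{24}$. As $M\to\infty$, the dissipated share $\Lambda=D/(n_1sv^2)$ of the piston's net power tends to $\frac12$.*

The value $5/24$ is the classical weak-shock coefficient $(\gamma+1)/12$ at adiabatic index $\gamma=3/2$ [13]. Here it is a lower bound at every Mach number in a fluid with no viscosity. The weak-shock slope $5/8$ differs from the shallow water value $3/4$.

### Isotropic Vortex Turbulence

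Suppose further that the plateau is statistically uniform and holds all of the dissipated energy, so that $k+K+U+V=n_2\varepsilon$. In the TF limit, Eqs. (4) and (7) then give

$$s-\frac{c^2}{s}=\frac54v-\frac{2K-3k}{2n_2v}. \tag{11}$$

The turbulence enters only through the number $2K-3k$, which can be read off from a measured shock speed. Isotropy means $K=2k$, since there are two transverse directions.

**Theorem 3.** *For such a plateau with $K=2k$, in the TF limit and at every piston speed,*

$$s=\alpha v+\sqrt{c^2+\alpha^2v^2},\qquad \tfrac{19}{32}<\alpha\le\tfrac58,\qquad n_2<6n_1. \tag{12}$$

The two ends of this range of $s$ differ by less than 5% of the upper one. The result holds however the energy is divided between vortices and sound. The shallow water law, in contrast, predicts unbounded compression.

### Comparison with the Fitted Law

Table 1 evaluates the TF formulas at the unadjusted value $c=1.75$ mm s$^{-1}$. The column $s_0$ is the speed that results if the turbulence leaves the pressure at its cold value. It solves $M^2=\frac23y[(1-y)^{-3/2}-1]$.

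| $v$ | $s_{\min}$ to $s_{\max}$ | $s_0$ | Eq. (12) | Fitted law [3] | $\Lambda$ |
|---|---|---|---|---|---|
| 1 | 2.42–2.67 | 2.45 | 2.44–2.48 | 2.19 | 0.10–0.19 |
| 2 | 3.16–4.30 | 3.25 | 3.30–3.40 | 3.11 | 0.16–0.36 |
| 3 | 3.96–6.19 | 4.12 | 4.28–4.44 | 4.07 | 0.21–0.43 |
| 4 | 4.81–8.14 | 5.03 | 5.33–5.55 | 5.05 | 0.24–0.46 |

*Table 1. Shock speeds in mm s$^{-1}$, and the dissipated share allowed by Theorem 2. All entries are values of formulas, not data.*

For $v=2$ to 4 mm s$^{-1}$, $s_0$ is within 5% of the fitted law, so the channel's own equation of state reproduces that curve without a reduced sound speed. For the slower pistons the fitted law falls below $s_{\min}$, and as $v\to0$ it becomes subsonic. It cannot describe a uniform channel there. The isotropic law lies 5–14% above the fit. The experiment has an axial trap and $\mu\approx6\hbar\omega$, and the table includes neither effect, so this comparison does not test isotropy.

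## Discussion

We have shown that a monotone compression wave in a harmonic channel must dissipate coarse-grained energy, and we have bounded the dissipation and the shock speed using the GP equation alone. The observed density profile is enough to force these conclusions.

We have not proved that solutions develop such a profile, and we do not predict the width of the front. The quantity $D$ also counts unresolved coherent oscillations, as in the zero-dispersion limit of integrable equations [14], so $D>0$ does not by itself imply vortices. A box-trap piston such as that of Ref. [2], operated with weaker transverse confinement, could test Theorem 2 and measure the anisotropy through Eq. (11).

## Methods

### Balance Laws

Put $q=g|\psi|^4/2$ and define the cross-section integrals

$$n=\int|\psi|^2,\qquad j=\int{\rm Im}\,\psi^*\psi_z,\qquad \Pi=\int(|\psi_z|^2+q),$$

$$e=\int\big(\tfrac12|\nabla\psi|^2+W|\psi|^2+q\big).$$

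Equation (1) gives

$$n_t+j_z=0,\qquad j_t+(\Pi-\tfrac14n_{zz})_z=0. \tag{13}$$

The force exerted by the piston is $F=\frac12\int|\psi_z|^2$ at $z=vt$.

The relative energy density $h=e-\mu n+P_1$ is nonnegative, because $\mu n-P_1$ is a tangent to the convex function $E_0$. Its flux is $-{\rm Re}\int\psi_t^*\psi_z$. At the piston $\psi_t=-v\psi_z$, so the flux is $2vF$, while $h=F+P_1$. Hence $H=\int_{vt}^\infty h\,dz$ obeys

$$\dot H=v(F-P_1). \tag{14}$$

Any function on the transverse plane, with line density $n$ and energies $K,U,V$, satisfies

$$K+V+\beta U\ge E_0(\beta n)/\beta,\qquad \beta U+V/\beta\ge2An^{3/2} \tag{15}$$

for all $\beta>0$. The first inequality is the definition of $E_0$ applied to $\sqrt\beta\,\psi$. For the second, integrate the pointwise bound

$$\beta q+W|\psi|^2/\beta\ge\lambda|\psi|^2-\frac{(\lambda-W/\beta)_+^2}{2g\beta}.$$

The right side integrates to $\lambda n-\pi\lambda^3/(3g\omega^2)$, whose maximum over $\lambda$ is $2An^{3/2}$.

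### Growth of the Energy

Equation (15) gives $e\ge2An^{3/2}$. With constants $C$ independent of time, it follows that $e\le2h+C$, and that for any $\delta>0$

$$\Pi\le2e,\qquad n\le Ce^{2/3},\qquad |j|\le\sqrt{2ne}\le Ce^{5/6}\le\delta e+C_\delta.$$

Let $\theta(z-vt)$ be a smooth cutoff on the scale $L\ge1$ that equals one near the piston. Equation (13) gives

$$\frac d{dt}\int\theta j\,dz=F+\int\big[\theta'(\Pi-vj)-\tfrac14\theta'''n\big]dz. \tag{16}$$

Integrate in time and use Eq. (14). The maximum $H_T$ of $H$ on $[0,T]$ then satisfies

$$H_T\le H(0)+C(\delta+T/L)H_T+C_\delta(L+T).$$

Taking $\delta$ small and $L$ a large multiple of $1+T$ yields

$$H_T\le C(1+T). \tag{17}$$

Now rescale $z$ and $t$ by $T$. The fields $e$ and $\Pi$ are locally bounded in $L^1$, $n$ in $L^{3/2}$, and $j$ in $L^{6/5}$. Along a subsequence they converge weakly, $e$ and $\Pi$ as measures. The term $n_{zz}$ carries a factor $T^{-2}$ and disappears.

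### Proof of Lemma 1

Fix a smooth nonnegative weight of unit integral, compactly supported in the rescaled region $z>vt>0$. In this subsection $n,j,\Pi,e$ denote limiting weighted averages, and

$$u=j/n,\qquad P=\Pi-nu^2,\qquad E=e-\tfrac12nu^2.$$

Average $|\psi|^2$, $q$ and the transverse tensor ${\rm Re}\,\partial_a\psi^*\partial_b\psi$ with the same weight, at fixed $\mathbf r$. Along a further subsequence these converge, against compactly supported test functions, to finite measures $\rho$, $Q$ and $S$ on the plane. Define

$$K=\tfrac12\int{\rm tr}\,S,\qquad U=\int Q,\qquad V=\int W\rho.$$

Bounded trap energy prevents mass from escaping to large $|\mathbf r|$, so $\int\rho=n$.

The transverse momentum equation is

$$\partial_t\,{\rm Im}\,\psi^*\partial_a\psi+\partial_b\,{\rm Re}\,\partial_a\psi^*\partial_b\psi+\partial_a\big(q-\tfrac14\nabla^2|\psi|^2\big)+|\psi|^2\partial_aW=0,$$

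with $b$ summed over all three directions. Test it with the weight times $\mathbf X=\chi_R\,\mathbf r$, where $\chi_R$ is a smooth cutoff at radius $R$. Derivatives in $z$ or $t$ fall on the weight and gain a factor $1/T$, so those terms vanish by Eq. (17). What remains is

$$\int\big[S:\nabla\mathbf X+Q\,\nabla\!\cdot\!\mathbf X-\tfrac14\rho\,\nabla^2\nabla\!\cdot\!\mathbf X-\rho\,\mathbf X\!\cdot\!\nabla W\big]=0.$$

As $R\to\infty$, dominated convergence and $\mathbf r\cdot\nabla W=2W$ give $V=K+U$.

Next apply Eq. (15) to $\chi_R\psi$. The cutoff adds at most $Cn/R^2$ to the kinetic energy. Both right sides are convex in $n$, so the inequalities survive averaging. Let $T\to\infty$, then $R\to\infty$, and optimize $\beta$ in the second one. This gives Eq. (5).

Finally, let $K_z$ and $U'\ge U$ be the limiting averages of $\frac12\int|\psi_z|^2$ and $\int q$ over the whole plane. The Cauchy-Schwarz inequality gives $2K_z\ge nu^2$. Then

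$$k=K_z-\tfrac12nu^2+\tfrac12(U'-U)$$

is nonnegative and satisfies the first two relations in Eq. (4). ∎

These relations are preserved under limits with bounded $E$. Shrinking the weight to a Lebesgue point shows that they also hold almost everywhere, with $E$ taken from the absolutely continuous part of the limiting energy.

Taking $\beta=1$ gives $E\ge E_0(n)+k$. If $E=E_0(n)$, then $k=0$ and $(\beta-1)U\ge E_0(\beta n)/\beta-E_0(n)$. Letting $\beta\to1$ from both sides, we obtain

$$E=E_0(n)\quad\Longrightarrow\quad P=P_0(n). \tag{18}$$

### The Limiting Flow

For a compression wave, introduce $\tau=1/n$ and the mass coordinate $\sigma(\xi)=\int_v^\xi n\,d\xi'$. Both $n$ and $j$ vanish behind the piston, so mass conservation gives $j=\xi n-\sigma$. Momentum conservation gives $d\Pi=\xi\,dj$, which fixes $\Pi$ up to an additive function of $t$.

To determine that function, average over $R<z<2R$ for large $R$. There $n=n_1$, and the mean of $h$ is $O(1/R)$ by Eq. (17). Thus $j\to0$ and $E\to E_0(n_1)$, and Eq. (18) gives $P\to P_1$. The limits $j$ and $\Pi$ are therefore unique functions of $\xi$, equal to $0$ and $P_1$ ahead of the wave.

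Since $u=\xi-\sigma\tau$, the conservation laws become $du=-\sigma\,d\tau$ and $dP=\sigma\,du$. The velocity rises from $0$ at the leading edge to $v$ at the piston. We use it as the parameter, filling in jumps at constant $\sigma$:

$$\frac{dP}{du}=\sigma,\qquad \frac{d\tau}{du}=-\frac1\sigma,\qquad \sigma(u)\ \text{positive and non-increasing on }(0,v). \tag{19}$$

For any absolutely continuous $G(u)$ with $G(0)=0$, Fubini's theorem gives

$$\int G\,d\sigma=\int_0^v\sigma\,G'\,du. \tag{20}$$

The limit of Eq. (16) shows that the mean force is $P(v)$, the pressure at the piston. Equation (17) excludes a concentration of force at $t=0$. Hence Eq. (14) gives

$$\lim_{t\to\infty}\frac Ht=v\,[P(v)-P_1]=\int_0^v(P-P_1+\sigma u)\,du.$$

The resolved part of $H/t$ is $\int G\,d\sigma$ with $G=\frac12u^2+\tau E_0-\mu+P_1\tau$. Since $d(\tau E_0)/d\tau=-P_0$, Eq. (20) makes this $\int_0^v(\sigma u+P_0-P_1)\,du$. The difference of the two expressions is $D$, which proves the formula in Eq. (3). Because $h\ge0$, we also have, for almost every $t$,

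$$\frac1t\int\big[E-E_0(n)\big]dz\le D. \tag{21}$$

### Positivity of the Dissipation

Let $\Delta(u)=P_0-P$ and $Z^2=-dP_0/d\tau$. Supplementary Note 1 proves that $Z$ increases strictly with $n$. By Eq. (19), $\Delta'=Z^2/\sigma-\sigma$ is then strictly increasing. So $\Delta$ is strictly convex, with $\Delta(0)=0$ and $D=-\int_0^v\Delta\,du$.

Equation (21) gives $D\ge0$. If $D=0$, then $E=E_0(n)$ almost everywhere, and Eq. (18) gives $\Delta(v)=0$. Strict convexity makes $\Delta$ negative on $(0,v)$, so $D>0$, a contradiction.

Since $D>0$, we must have $\Delta'(0^+)<0$. The leading edge therefore has speed $\sigma(0^+)/n_1>Z(n_1)/n_1=c$. This proves Theorem 1 apart from its TF bound, which is derived in Supplementary Note 3.

## Supplementary Material

### Supplementary Note 1: Convexity of the Cold Pressure

For each $\mu$ above the trap's zero-point energy there is a unique positive, decaying transverse ground state $f$ [12]. The linearized operator $\mathcal L=-\frac12\nabla^2+W-\mu+3gf^2$ is positive. Hence $n(\mu)$ is smooth and $n'=2\langle f,\mathcal L^{-1}f\rangle>0$.

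Since $Z^2=n^2/(\ln n)'$, it suffices to show that $\ln n$ is concave in $\mu$. Log-concavity of $f$ in position is known [12]. We extend it jointly to position and $\mu$ by the two-point maximum principle of Korevaar [15].

Let $f_a,f_b,f$ belong to $\mu_a$, $\mu_b$ and $\mu=(\mu_a+\mu_b)/2$. Put $w=(1+\delta)f+\delta'$ with $\delta,\delta'>0$. Then

$$-\tfrac12\nabla^2w+(W-\mu)w+gw^3\ge(W-\mu)\delta'+2g\delta f^3.$$

The right side is nonnegative for small $\delta'$, because $f$ has a positive minimum on $\{W\le\mu\}$.

The ratio $f_a(\mathbf r_a)f_b(\mathbf r_b)/w(\mathbf r)^2$, with $\mathbf r=(\mathbf r_a+\mathbf r_b)/2$, vanishes at infinity and so has a maximum. At that point the three logarithmic gradients coincide. Translating both points together gives

$$\frac{\nabla^2f_a}{f_a}+\frac{\nabla^2f_b}{f_b}\le2\,\frac{\nabla^2w}{w}.$$

The equations for $f_a,f_b$, the inequality for $w$ and the convexity of $W$ now yield $f_a^2+f_b^2\le2w^2$. The maximum is therefore at most one. Letting $\delta'\to0$ and then $\delta\to0$, we find $f_a(\mathbf r_a)f_b(\mathbf r_b)\le f(\mathbf r)^2$ for all $\mathbf r_a,\mathbf r_b$.

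The Prékopa-Leindler inequality [16] states that if nonnegative functions obey $G_a(\mathbf r_a)G_b(\mathbf r_b)\le G(\mathbf r)^2$ at all midpoints, then $\int G_a\int G_b\le(\int G)^2$. Applied to the densities, it gives $n(\mu_a)n(\mu_b)\le n(\mu)^2$. ∎

### Supplementary Note 2: Proof of Theorem 2

A sharp front has $\sigma(u)=n_1s$, so Eqs. (3) and (19) give Eq. (7). The plateau has length $(s-v)t$ and mass $n_1st$. By Eq. (21), its mean $E$ is at most $n_2\varepsilon$. Both inequalities in Eq. (6) remain true when $E$ is increased, so they hold with $E=n_2\varepsilon$.

From here on we take the TF limit in units $n_1=c=1$. Then $A=P_1=\frac23$ and

$$p\equiv\frac P{n_2}=(1-y)\Big(\frac23+\frac{M^2}y\Big),\qquad \varepsilon=\frac43+\frac{2y}3+\frac{M^2}2. \tag{22}$$

*The speed window.* The first inequality in Eq. (6) says that the left side of Eq. (8) is at least one. That expression decreases strictly from $\infty$ to $0$ as $y$ goes from 0 to 1, which gives $s\ge s_{\min}$.

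The second inequality reads $M^2(1-2y)\le2yR(y)$, where $R=1+y-(1-y)^{-1/2}$. On $(0,\frac12)$ the function $R$ is concave and positive. Wherever $R'<0$ we have

$$\frac{R'}R\ge\frac{R'(1/2)}{R(1/2)}>-5,\qquad\text{while}\qquad\frac1y+\frac2{1-2y}\ge8.$$

The left side of Eq. (9) therefore increases strictly from $0$ to $\infty$, which gives $s\le s_{\max}$.

*The cubic bound.* Put $\varphi=(1-y)^{-1/2}-1-y/2$. Equation (7) becomes

$$\Lambda=\frac12-\frac{4\varphi}{3M^2},\qquad D=\frac{M^3\Lambda}y. \tag{23}$$

Thus Eq. (10) follows if $M^2\ge M_0^2\equiv32\varphi/(12-5y)$. Write the left side of Eq. (8) as $B_1B_2$, with

$$B_1=(1-y)^{3/2}\Big(1+\frac{3M^2}{2y}\Big)=\frac P{P_0},\qquad B_2=(1-y)^{1/2}\Big(1+\frac y2+\frac{3M^2}8\Big).$$

Both factors increase with $M$. With $\eta=\sqrt{1-y}$ we have $\varphi=(1-\eta)^2(2+\eta)/(2\eta)$. At $M=M_0$, substitution gives $B_1=1-a$ and $B_2=1+b$, where

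$$a=\frac{(1-\eta)^3(7+28\eta+20\eta^2+5\eta^3)}{(1+\eta)(7+5\eta^2)},\qquad b=\frac{5(1-\eta)^3(1+\eta)(2+\eta)}{2(7+5\eta^2)}.$$

Here $b>0$, and $a-b$ is a positive multiple of $4+31\eta+20\eta^2+5\eta^3$. So both $B_1$ and $B_1B_2$ are less than one at $M_0$. We conclude that

$$B_1\ge1\ \text{ or }\ B_1B_2\ge1\quad\Longrightarrow\quad\frac12-\frac{4\varphi}{3M^2}>\frac{5y}{24}. \tag{24}$$

A sharp front satisfies the second condition, which proves Eq. (10).

*The limits.* For small $M$, expanding either Eq. (8) or Eq. (9) gives $M^2/y^2=1+\frac54y+O(y^2)$. Also $\varphi=\frac38y^2[1+\frac56y+O(y^2)]$. Hence $s=1+\frac58M+O(M^2)$ and $\Lambda=\frac5{24}y+O(y^2)$. For large $M$, the condition $B_1B_2\ge1$ forces $(1-y)^{-1/2}=O(M)$, so $\Lambda\to\frac12$. ∎

### Supplementary Note 3: Cubic Bound for Any Compression Wave

Let $u_*$ be the largest $u\le v$ with $\Delta(u)\le0$. It is positive because $D>0$. A star denotes values at $u_*$. Write $D=D_1-D_2$, where

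$$D_1=-\int_0^{u_*}\Delta\,du,\qquad D_2=\int_{u_*}^v\Delta\,du.$$

*Lower bound on $D_1$.* Put $y=1-\tau_*$ and $M_*^2=y(P_*-P_1)$. By Eq. (19) and the Cauchy-Schwarz inequality, $M_*^2\ge u_*^2$. Both $P(u)$ and $\tau(u)$ are concave, so they lie above their chords. Since $P_0$ decreases with $\tau$, replacing them by the chords gives

$$D_1\ge u_*\Big[\frac{P_*-P_1}2-\frac{4\varphi}{3y}\Big]=\frac{u_*M_*^2}y\Big[\frac12-\frac{4\varphi}{3M_*^2}\Big]\ge\frac5{24}u_*^3.$$

The last step is Eq. (24), which applies because $\Delta(u_*)\le0$ means $B_1\ge1$ at $(y,M_*)$. If $u_*=v$, we are done. Otherwise $\Delta(u_*)=0$.

*Lower bound on $D_2$.* Convexity gives $\Delta'(u_*^+)\ge0$, so $\sigma\le Z_*\le Z$ for $u>u_*$. With $Z^2=\tau^{-5/2}$ and $\sigma$ non-increasing,

$$\Delta''\ge\frac{5Z^2}{2\tau\sigma^2}\ge\frac52$$

in the sense of measures. Therefore $D_2\ge\frac5{12}(v-u_*)^3$.

*Upper bound on $D_2$.* By Eq. (6), the excess energy per atom is at least $G=2\tau(P_0^2/P-P_0)$, which vanishes at $u_*$. Equations (20) and (21) give $D\ge\int_{u_*}^v\sigma G'\,du$. With $x=P_0/P\ge1$, Eq. (19) yields

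$$\sigma G'=P(4x^2-x)-2\sigma^2\tau x^2.$$

Since $P\ge P_*$,

$$\sigma^2\tau\le Z_*^2\tau=\tfrac32P_*^{5/3}P_0^{-2/3}\le\tfrac32Px^{-2/3}.$$

It follows that

$$\sigma G'\ge P(4x^2-x-3x^{4/3})\ge3P(x-1)=3\Delta.$$

The second inequality compares a function that is convex for $x\ge1$ with its tangent at $x=1$. Thus $D_2\le D/3$ and $D_1\le4D/3$.

Combining the three bounds,

$$v=u_*+(v-u_*)\le\Big(\frac{32D}5\Big)^{1/3}+\Big(\frac{4D}5\Big)^{1/3}=3\Big(\frac{4D}5\Big)^{1/3},$$

which is $D\ge\frac5{108}v^3$. ∎

### Supplementary Note 4: Proof of Theorem 3

If the plateau retains the energy, Eq. (4) gives $n_2(\varepsilon-2p)=2K-3k$. Equation (22) gives $p-\varepsilon/2=M(s-1/s-5M/4)$. Together these are Eq. (11).

Now let $K=2k$ and $\kappa=k/n_2$. Then

$$s-\frac1s=\frac{5M}4-\frac\kappa{2M},\qquad \frac{2U}{n_2}=\varepsilon-5\kappa,\qquad \frac{2V}{n_2}=\varepsilon-\kappa.$$

The range of $\alpha$ follows once we show $\kappa<M^2/8$. Suppose instead that $\kappa\ge M^2/8$, and put $B=\frac43(1+y/2)$. The inequality $UV\ge A^2n_2^3$ then requires

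$$\frac{16}{9(1-y)}\le(\varepsilon-5\kappa)(\varepsilon-\kappa)\le\Big(B-\frac{M^2}8\Big)\Big(B+\frac{3M^2}8\Big). \tag{25}$$

For $y\ge6/11$, we bound the right side by its maximum over $M$, which is $\frac43B^2$. The function $\frac43(1+y/2)^2(1-y)$ is decreasing and equals $3920/3993<1$ at $y=6/11$. So Eq. (25) fails.

For $y<6/11$, the inequality $s-1/s\le5M/4$ gives $M^2\le y^2/(1-5y/4)$. Also $(1+y/2)/(1-5y/4)<4$. The right side of Eq. (25) is then at most

$$B^2+\frac{BM^2}4<\frac{16}9(1+y+y^2)<\frac{16}{9(1-y)},$$

and Eq. (25) fails again.

Finally, $5p-2\varepsilon=U/n_2\ge0$. By Eq. (22) this reads

$$M^2\Big(\frac1y-\frac65\Big)\ge\frac{14y-2}{15},$$

which is impossible for $y\ge5/6$. Hence $n_2<6n_1$. ∎
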